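\documentclass[oneside,10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{obse}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\T}{\mathrm{T}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\pa}{\mathsf{PA}}
\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\kf}{\mathsf{KF}}
\newcommand{\kfcon}{\mathsf{KF}+\mathsf{CONS}}
\newcommand{\kfcom}{\mathsf{KF}+\mathsf{COMP}}
\newcommand{\cd}{\mathsf{CD}}
\newcommand{\cdplus}{\mathsf{CD}^{+}}
\newcommand{\ckfcs}{\mathsf{CKF}_{\mathrm{cs}}}
\newcommand{\ckfcp}{\mathsf{CKF}_{\mathrm{cp}}}
\newcommand{\ctkfc}{\mathsf{CT}[\mathsf{KF}+\mathsf{CONS}]}
\newcommand{\putb}{\mathsf{PUTB}}
\newcommand{\lnat}{\mathcal{L}_{\mathbb{N}}}
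\newcommand{\lt}{\mathcal{L}_{\T}}
\newcommand{\ld}{\mathcal{L}_{\D}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\KD}{\mathscr{K}_{\D}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\val}[1]{#1^{\circ}}
\newcommand{\corn}[1]{\ulcorner #1\urcorner}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\vphi}{\varphi}
\newcommand{\vno}{\varnothing}
\newcommand{\defs}{\trianglerighteq}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^{\frown}}

\begin{document}

\title{On Synonymous Theories of Truth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Axiomatic theories of truth are usually compared by relative truth-definability. Synonymy, or definitional equivalence, is a much more demanding criterion. We prove that from the Kripke--Feferman theory $\kf$ upwards the two criteria agree: if two theories define the truth predicate of $\kf$, have finitely many axioms besides full induction, and define each other, then they are synonymous. One such theory defines another exactly when it is synonymous with an extension of the latter by a single axiom. We also show that $\kf$ defines the fully classical truth predicate and the determinateness predicate of Fujimoto and Halbach's $\cd$. It follows that $\cd$ is synonymous with $\kf$, with or without the consistency or the completeness axiom, and that $\cdplus$ is synonymous with Castaldo and Nicolai's classical closures of Kripke--Feferman truth. The general theorem fails for typed truth and for schematic axiomatizations.
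\end{abstract}

\maketitle

\section{Sameness of Truth (and Determinateness)}

\noindent When are two theories of truth the same theory in different notation? We answer this question for all theories that have full induction and finitely many further axioms, and that are at least as expressive as $\kf$. This section explains the question and states the answer.

\subsection{Two criteria of equivalence}

Theories with the same arithmetical consequences may embody very different notions of truth. For this reason Fujimoto \cite{fuj10} proposed to compare them by \emph{relative truth-definability}. A theory $U$ defines a theory $V$ if the semantic predicates of $V$ can be defined in $U$, with arithmetic left untouched, so that the axioms of $V$ become theorems.\footnote{The order induced by this relation on finitely axiomatized theories is studied in \cite{gl23}.}

Two theories can define each other even though a round trip does not return the predicates one started with. If the definitions can be chosen so that both round trips do return them, the theories are \emph{synonymous}, or definitionally equivalent. In general this is a strictly stronger requirement \cite{amn05}. Building on \cite{vis06,fv25}, Nicolai \cite{nic17} argued that notions of this stricter kind are better tests of conceptual equivalence than mutual truth-definability.

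Synonymy is, however, hard to establish. The published examples among type-free theories that we know of come from one symmetry, the exchange of gaps and gluts. It relates $\kfcon$ to $\kfcom$ \cite{nic22}, and it relates their classical closures \cite[\S6]{cn}.

\subsection{Primitive and defined determinateness}

The gap between the two criteria matters for the recent debate on classical truth. In Fujimoto and Halbach's theories $\cd$ and $\cdplus$ \cite{fh24}, truth is type-free and commutes with all classical connectives and quantifiers. Disquotation is restricted by a primitive predicate of determinateness. Castaldo and Nicolai \cite{cn} obtain the principles of $\cdplus$ with determinateness defined from truth. Their theory $\ckfcs$ axiomatizes the sets of sentences that hold classically in a consistent Kripkean fixed point \cite{kri75}.

They prove that $\ckfcs$ and $\cdplus$ define each other. They also warn against treating the two as notational variants, since $\cdplus$ does not prove their definition of determinateness \cite[\S3]{cn}. For $\cd$ they leave it unclear whether a similar strategy exists at all. It is known that $\cd$ has the proof-theoretic strength of $\kf$ \cite{fh24}. But $\cd$ has a classical truth predicate and $\kf$ does not, and this difference is the main reason for introducing $\cd$.

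\subsection{Self-reference and coding}

A definition of one truth predicate from another usually loses information. We shall see that this is the only obstacle to synonymy, and that Kripkean self-reference removes it. Any model of a theory defining $\kf$ can be definably changed into another model of \emph{the same theory} that stores an arbitrary given set. So the lost information can always be put back.

The idea of storing a set one bit at a time, by means of Rosser-like sentences, is classical. It underlies the isomorphism theorem of Pour-El and Kripke \cite{pk67}, the upward closure of the degrees of completions of $\pa$, and Simpson's theorem that the Medvedev complete $\Pi^0_1$ subsets of Cantor space are recursively homeomorphic \cite{sim05}. Those arguments rely on compactness, which fails for the class of $\omega$-models of a truth theory. Our substitute is a game that turns a given model into one with the opposite value of a chosen bit. A single fixed point supplies the strategies for all these games.

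We combine this with a Schr\"oder--Bernstein argument. Friedman and Visser \cite{fv25} use such an argument, applied to the elements of a model, to pass from bi-interpretability to synonymy. Ours is applied to the models themselves, as in \cite{mea25}, and the point is to keep the resulting bijection first-order definable.

\subsection{Summary of the Main Results}

Call a theory \emph{finitely based} if it is axiomatized by $\pa$, induction for its whole language, and finitely many further axioms.
\begin{enumerate}[label=(\alph*)]
\item For finitely based theories that define $\kf$, mutual definability, bi-interpretability and synonymy coincide (Thm.~\ref{thm:main}). Nothing is assumed about the form or the soundness of the axioms.
\item Let $V$ be such a theory. A theory with full induction defines $V$ iff it is synonymous with an extension of $V$ in the language of $V$. For finitely based theories one extra axiom suffices (Thm.~\ref{thm:ext}).
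\item $\kf$ defines $\cd$ (Prop.~\ref{prop:cd}). Hence $\cd$, $\kf$, $\kfcon$ and $\kfcom$ are pairwise synonymous. So are $\cdplus$ and the classical closures of $\kfcon$ and $\kfcom$ (Thm.~\ref{thm:class}).
\item In (a), finite basedness cannot be dropped, and $\kf$ cannot be replaced by any theory with a hyperarithmetical $\omega$-model (\S\ref{sec:limits}).
\end{enumerate}
We do not know whether $\kf$ is the least theory for which (a) holds.

\subsection{Technical Preliminaries}

Our syntactic conventions are those of \cite{hal14,cn}. The language $\lnat$ is that of arithmetic with finitely many symbols for syntactic functions, $\lt=\lnat\cup\{\T\}$, and $\ld=\lt\cup\{\D\}$. The primitive logical symbols are $\neg,\land,\forall$. We identify expressions with their codes. In formalized syntax $s,t$ range over closed terms, $\val t$ is the value of $t$, and $\vphi,\psi$ range over sentences or, where indicated, formulae with at most $v$ free.

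A \emph{theory} is always formulated in an expansion of $\lnat$ by finitely many predicates, and contains $\pa$ with induction for its whole language. A \emph{translation} replaces each non-arithmetical predicate by a formula without parameters, and changes nothing else. We say that $U$ \emph{defines} $V$, and write $U\defs V$, if $U$ proves the axioms of $V$ under some translation. This is $\lnat$-interpretability in the terminology of \cite{cn}. We say that $U$ and $V$ are \emph{synonymous} if there are such translations in both directions whose two composites send each predicate to a provably equivalent formula. The theory $U[P]$ is $U$ with a new unary predicate $P$, subject only to induction.

It is convenient to reason in $\aca$, and `provably' will mean `provably in $\aca$'. The definable sets of a structure with full induction form a model of $\aca$. So an arithmetical statement about sets $X$ is provable in $\aca$ iff it is provable in $\pa$ with predicates for $X$ and full induction. For finitely based $U$ we write $X\in U$ for the arithmetical statement that the tuple $X$ satisfies the finitely many special axioms of $U$.

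An \emph{operator} is an arithmetical definition, without parameters, of a set, function or tuple from other sets or functions. Translations send induction axioms to induction axioms. Hence, for finitely based $U$ and $V$:
\begin{itemize}
\item[-] $U\defs V$ iff some operator provably maps $U$ into $V$;
\item[-] $U$ and $V$ are synonymous iff there are operators that are provably inverse bijections between $U$ and $V$.
\end{itemize}

A \emph{functional} is a Turing functional. Operators can be composed only a fixed number of times, but functionals can be composed a variable number of times, by computing indices. Moreover, for each arithmetical property $A$, the statement `the function with index $k$ relative to the oracle $O$ is total and has $A$' is arithmetical in $k$ and $O$. It may therefore be used in inductions.

The letters $\sigma,\tau$ range over finite sequences of numbers, and $p,q$ over infinite ones. Let $S_e$ be the tree of all $\sigma$ such that the $e$th Turing machine halts on no initial segment of $\sigma$ within $|\sigma|$ steps. The relation $\sigma\in S_e$ is primitive recursive. We write $[S]$ for the class of infinite paths through $S$. Every parameter-free $\Pi^0_1$ condition on $p$ is provably equivalent to $p\in[S_e]$ for some $e$. If the condition has a number parameter, $e$ is primitive recursive in it.

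\section{$\kf$ and $\cd$}

\begin{dfn}\label{dfn:jump}
Given a set $X$, consider the following clauses for admitting a sentence:
\begin{enumerate}[label=(K\arabic*)]
\item $s=t$ if $\val s=\val t$; \ $\neg s=t$ if $\val s\neq\val t$;
\item $\neg\neg\vphi$ if $\vphi\in X$; \ $\vphi\land\psi$ if $\vphi,\psi\in X$; \ $\neg(\vphi\land\psi)$ if $\neg\vphi\in X$ or $\neg\psi\in X$;
\item $\forall v\vphi$ if $\vphi(t)\in X$ for all $t$; \ $\neg\forall v\vphi$ if $\neg\vphi(t)\in X$ for some $t$;
\item $\T t$ if $\val t\in X$; \ $\neg\T t$ if $\val t$ is a sentence whose negation is in $X$;
\item $\neg\T t$ if $\val t$ is not an $\lt$-sentence;
\item $\D t$ if $\val t\in|X|$, where $|X|$ is the set of sentences $\vphi$ with $\vphi\in X$ or $\neg\vphi\in X$.
\end{enumerate}
$\K(X)$ is the set of $\lt$-sentences admitted by (K1)--(K5). $\KD(X)$ is the set of $\ld$-sentences admitted by (K1)--(K4) and (K6).
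\end{dfn}

Both operators are positive in $X$. The axioms of $\kf$ say that $\T$ and $\K(\T)$ agree on $\lt$-sentences. The axiom $\mathsf{CONS}$ says that no sentence is true together with its negation. The axiom $\mathsf{COMP}$ says that each sentence or its negation is true.

\begin{dfn}[\cite{fh24}]
$\cd$ is the $\ld$-theory whose special axioms are the universal closures of the following:
\begin{align*}
\tag{T1}&\T(s=t)\lra\val s=\val t\\
\tag{T2}&\D\val t\ra\T(\D t)\\
\tag{T3}&\D\val t\ra(\T(\T t)\lra\T\val t)\\
\tag{T4}&\T(\neg\vphi)\lra\neg\T\vphi\\
\tag{T5}&\T(\vphi\land\psi)\lra\T\vphi\land\T\psi\\
\tag{T6}&\T(\forall v\vphi)\lra\forall t\,\T\vphi(t)\\
\tag{D1}&\D(s=t)\\
\tag{D2}&\D(\T t)\lra\D\val t\\
\tag{D3}&\D(\D t)\lra\D\val t\\
\tag{D4}&\D(\neg\vphi)\lra\D\vphi\\
\tag{D5}&\D(\vphi\land\psi)\lra(\D\vphi\land\D\psi)\lor(\D\vphi\land\T\neg\vphi)\lor(\D\psi\land\T\neg\psi)\\
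\tag{D6}&\D(\forall v\vphi)\lra\forall t\,\D\vphi(t)\lor\exists t(\D\vphi(t)\land\T\neg\vphi(t))\\
\tag{R1}&\val s=\val t\ra(\T\vphi(s)\lra\T\vphi(t))\\
\tag{R2}&\val s=\val t\ra(\D\vphi(s)\lra\D\vphi(t))
\end{align*}
$\cdplus$ has in addition the converse of T2.
\end{dfn}

The theory $\ctkfc$ extends $\kfcon$ with a Tarskian truth predicate $\mathbf T$ for $\lt$. The theories $\ckfcs$ and $\ckfcp$ are the classical closures of $\kfcon$ and $\kfcom$. Each has the axioms T1, T4--T6 and R1 for $\lt$, finitely many Kripke--Feferman clauses for the iterated predicate $\T\T$, and one axiom that makes this predicate consistent or complete, respectively. All these theories are finitely based. We need only the following facts about them.

\begin{lemma}[{\cite[Thm.~7.12]{fh24}, \cite[\S\S4, 6]{cn}}]\label{lem:cn}
$\cdplus$, $\ctkfc$, $\ckfcs$ and $\ckfcp$ are mutually definable.
\end{lemma}

The next lemma is also known; see \cite{can89,fef91} for $\kf$ and \cite{fh24} for the reduction of $\kf$ to $\cd$. It is all that we shall use about $\kf$.

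\begin{lemma}\label{lem:fp}
Let $A(x,Y)$ be an arithmetical formula in which $Y$ occurs only positively. Each of $\kf$ and $\cd$ has a formula $B(x)$ for which it proves $\forall x(B(x)\lra A(x,B))$. In particular, $\cd\defs\kf$.
\end{lemma}

\begin{proof}
Let $Qx$ be $\T x$ in $\kf$, and $\T x\land\D x$ in $\cd$. In both theories $Q$ is invariant under substitution of coreferential terms, satisfies (K1)--(K3) as biconditionals, and satisfies $Q(\T t)\lra Q\val t$. For $\cd$ this follows directly from the axioms. For instance, if $\vphi\land\psi$ is true and determinate, then T4 and T5 exclude the last two disjuncts of D5, so both conjuncts are true and determinate.

External induction now gives $Q\corn{C(\dot x)}\lra C^Q(x)$ for every $\T$-positive $\lt$-formula $C$, where $C^Q$ has $Q$ in place of $\T$. By the diagonal lemma there is a $\T$-positive $C(x)$ that is equivalent to $A(x,\{y\mid\T\corn{C(\dot y)}\})$ however $\T$ is interpreted. Take $B(x)$ to be $Q\corn{C(\dot x)}$. The last claim holds because a fixed point of $\K$ satisfies $\kf$.
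\end{proof}

\section{From Definability to Synonymy}

We first replace the models of a theory by paths through a tree. A path records a model together with the values of finitely many formulae in it. This is a form of Kleene's normal form theorem; compare \cite[Ch.~V]{sim09}.

\begin{lemma}\label{lem:pres}
Let $A(X)$ be an arithmetical condition and $\Phi$ an operator. There are a number $e$ and operators $\mathbf s,\pi$ such that, provably:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\mathbf s$ is a bijection from $\{X\mid A(X)\}$ onto $[S_e]$, with inverse $\pi$;
\item $\mathbf s(X)(2x)$ is $1$ if $x\in\Phi(X)$, and $0$ otherwise.
\end{enumerate}
If $A$ has an additional number variable $z$, the same holds for all $z$ with $k(z)$ in place of $e$, where $k$ is primitive recursive.
\end{lemma}

\begin{proof}
Write $A$ and the definition of $\Phi$ with $\neg,\land,\exists$. List their subformulae, together with a formula $X_j(\vec v)$ for each component $X_j$ of $X$. Let the odd numbers enumerate the pairs consisting of a listed formula and an assignment to its free variables. At such a pair, $\mathbf s(X)$ has value $0$ if the formula is false, $w+1$ if it is existential with least witness $w$, and $1$ otherwise. The even values are given by (ii). Let $\pi(p)$ be the tuple read off from the values of $p$ at the formulae $X_j(\vec v)$.

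Consider the following conditions on $p$, where non-zero values count as true.
\begin{itemize}
\item[-] Atomic formulae have value $1$ or $0$ according to their truth under $\pi(p)$.
\item[-] Negations and conjunctions have value $1$ or $0$ according to the truth tables.
\item[-] If $\exists vB$ has value $0$, so do all its instances. If it has value $w+1$, then $w$ is the least number whose instance has a non-zero value.
\item[-] $A$ has a non-zero value. Also, $p(2x)$ is $1$ if the definition of $\Phi$ has a non-zero value at $x$, and $0$ otherwise.
\end{itemize}
Their conjunction is $\Pi^0_1$, and it holds of $\mathbf s(X)$ whenever $A(X)$. Conversely, if it holds of $p$, an external induction along the list shows that $p=\mathbf s(\pi(p))$ and $A(\pi(p))$. With a parameter $z$, require $A$ to have a non-zero value at $z$.
\end{proof}

When $A(X)$ is $X\in U$, we call $S_e$, with the maps $\mathbf s$ and $\pi$, a \emph{presentation} of $U$.

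\begin{dfn}\label{dfn:code}
A finitely based theory \emph{admits coding} if it has a presentation $S$, an operator $c$ and a functional $d$ with the following provable property. For every $p\in[S]$ and every set $P$, we have $c(p,P)\in[S]$, and $d(c(p,P))$ is the characteristic function $\chi_P$ of $P$.
\end{dfn}

For example, $U[P]$ always admits coding. Present it with $\Phi(X,P)=P$, let $c$ overwrite the second component of the model, and let $d$ read the even values.

\begin{prop}\label{prop:sb}
If $U$ and $V$ admit coding and are mutually definable, they are synonymous.
\end{prop}

\begin{proof}
Let $S,c_U$ and $R,c_V$ witness that $U$ and $V$ admit coding. It suffices to find operators that are provably inverse bijections between $[S]$ and $[R]$. Mutual definability gives operators $f\colon[S]\to[R]$ and $g\colon[R]\to[S]$. Put
\[
F(p)=c_V(f(p),\operatorname{graph}p),\qquad G(q)=c_U(g(q),\operatorname{graph}q).
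\]
Then $F\colon[S]\to[R]$ and $G\colon[R]\to[S]$ have left inverses $F^-$ and $G^-$ which are \emph{functionals}. Their ranges are arithmetical. Indeed, $q$ is in the range of $F$ iff $F^-(q)$ is total, lies in $[S]$, and is sent to $q$ by $F$. The same applies to $G$.

For $p\in[S]$ consider the sequence
\[
p_0=p,\quad p_1=G^-(p_0),\quad p_2=F^-(p_1),\quad p_3=G^-(p_2),\ \dots
\]
Here $p_n$ is a possibly partial function whose index relative to $p$ is primitive recursive in $n$. Say that $p$ \emph{continues at $n$} if $p_n$ is total and lies in the range of $G$, for even $n$, or of $F$, for odd $n$. This is arithmetical in $p$ and $n$. Let $\ell(p)$ be the least $n$ at which $p$ does not continue, and $\infty$ if there is none. Define $\ell(q)$ for $q\in[R]$ symmetrically. Thus $\ell(p)>0$ iff $p$ is in the range of $G$, and $\ell(q)>0$ iff $q$ is in the range of $F$. By induction, the sequence of $F(p)$ consists of $F(p)$ followed by the sequence of $p$, for as long as $p$ continues. The same holds for $G(q)$. Hence
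\[
\ell(F(p))=\ell(p)+1,\qquad \ell(G(q))=\ell(q)+1,
\]
where $\infty+1=\infty$. Define operators
\[
h(p)=\begin{cases}F(p)&\text{if $\ell(p)$ is even or $\infty$,}\\ G^-(p)&\text{if $\ell(p)$ is odd,}\end{cases}
\qquad
h'(q)=\begin{cases}F^-(q)&\text{if $\ell(q)$ is odd or $\infty$,}\\ G(q)&\text{if $\ell(q)$ is even.}\end{cases}
\]
By the equations for $\ell$, the map $F$ is a bijection between the paths falling under the two upper cases. Likewise $G$ is a bijection between those falling under the two lower cases. So $h$ and $h'$ are inverse bijections.
\end{proof}

Since $U$ and $U[P]$ define each other, we obtain a description of mutual definability that holds without any assumption of strength.

\begin{corollary}
Finitely based theories $U$ and $V$ are mutually definable iff $U[P]$ and $V[P]$ are synonymous.
\end{corollary}

\section{Kripkean Truth and the Isomorphism Theorem}

We now show that above $\kf$ the spare predicate $P$ is not needed. Fix a primitive recursive coding of quadruples such that $\langle e,\sigma,\vno,\vno\rangle\geq|\sigma|$, and put
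\[
m(e,\sigma)=2\cdot\langle e,\sigma,\vno,\vno\rangle.
\]
For $i\in\{0,1\}$, let $S_e^{\sigma,i}$ consist of the $\tau\in S_e$ that are compatible with $\sigma$ and satisfy $\tau(m(e,\sigma))=i$ if $|\tau|>m(e,\sigma)$. Its paths are the $p\in[S_e]$ that extend $\sigma$ and have $p(m(e,\sigma))=i$.

\begin{dfn}
$\G(Y)$ is the set of quadruples $\langle e,\sigma,\tau_0,\tau_1\rangle$ such that
\[
\forall a\Big(\tau_1\cat a\in S_e^{\sigma,1}\ra\exists b\big(\tau_0\cat b\in S_e^{\sigma,0}\land\langle e,\sigma,\tau_0\cat b,\tau_1\cat a\rangle\in Y\big)\Big).
\]
\end{dfn}

This describes a game in which one player climbs $S_e^{\sigma,1}$ and the other must keep up in $S_e^{\sigma,0}$. The operator $\G$ is positive, and it does not depend on any theory.

Let $U\defs\kf$ be finitely based. By Lemma~\ref{lem:fp} there is an operator $\Phi$ such that, provably, $\Phi(X)$ is a fixed point of $\G$ for every $X\in U$. Fix a presentation $S_e$ of $U$ obtained from this $\Phi$ by Lemma~\ref{lem:pres}. Every $p\in[S_e]$ then takes only the values $0$ and $1$ at even arguments, and
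\[
Y_p=\{x\mid p(2x)=1\}
\]
is a fixed point of $\G$. The construction is now self-referential. The bit $p(m(e,\sigma))$ is the verdict of $Y_p$ on the game between the two possible values of that very bit.

\begin{lemma}\label{lem:flip}
There is a functional which, provably, sends each $p\in[S_e]$ and each initial segment $\sigma$ of $p$ to a path $p^*\in[S_e]$ extending $\sigma$ with
\[
p^*(m(e,\sigma))=1-p(m(e,\sigma)).
\]
\end{lemma}

\begin{proof}
Write $S^0,S^1$ for $S_e^{\sigma,0},S_e^{\sigma,1}$, and let $i=p(m(e,\sigma))$. Then $p\in[S^i]$. Give a pair $(\tau_0,\tau_1)$ \emph{colour} $1$ if $\langle e,\sigma,\tau_0,\tau_1\rangle\in Y_p$, and colour $0$ otherwise. Colours are computable from $p$. By the definition of $m$, the pair $(\vno,\vno)$ has colour $i$. We claim:
\begin{quote}
If $(\tau_0,\tau_1)$ has colour $i$ and $\tau_i\cat a\in S^i$, there is a $b$ such that $\tau_{1-i}\cat b\in S^{1-i}$ and the pair obtained by appending $a$ to $\tau_i$ and $b$ to $\tau_{1-i}$ has colour $i$.
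\end{quote}
For $i=1$ this is the inclusion $Y_p\subseteq\G(Y_p)$. For $i=0$, the inclusion $\G(Y_p)\subseteq Y_p$ shows that $\langle e,\sigma,\tau_0,\tau_1\rangle\notin\G(Y_p)$. So there is a $b$ with $\tau_1\cat b\in S^1$ such that $(\tau_0\cat a',\tau_1\cat b)$ has colour $0$ whenever $\tau_0\cat a'\in S^0$. This $b$ proves the claim.

Define $p^*(n)$ by recursion as the least $b$ given by the claim for $\tau_i=p\res n$, $\tau_{1-i}=p^*\res n$ and $a=p(n)$. The condition on $b$ is decidable in $p$. By induction, each pair so constructed has colour $i$, and each search terminates. Hence $p^*\in[S^{1-i}]$.
\end{proof}

The new path is \emph{computable} from the old one. This is what allows us to repeat the step infinitely often within a single arithmetical definition.

\begin{prop}\label{prop:code}
Every finitely based theory that defines $\kf$ admits coding.
\end{prop}

\begin{proof}
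Keep the presentation $S_e$, and let $p\in[S_e]$ and $P$ be given. We define paths $p_n\in[S_e]$ with initial segments $\sigma_n$. Start with $p_0=p$ and $\sigma_0=\vno$. At step $n$ put $m_n=m(e,\sigma_n)$. This number is even and at least $|\sigma_n|$. If $p_n(m_n)=\chi_P(n)$, let $p_{n+1}=p_n$. Otherwise let $p_{n+1}$ be the path given by Lemma~\ref{lem:flip} for $p_n$ and $\sigma_n$. In both cases $p_{n+1}$ extends $\sigma_n$ and $p_{n+1}(m_n)=\chi_P(n)$. Put $\sigma_{n+1}=p_{n+1}\res(m_n+1)$.

Formally, the recursion operates on pairs $(k_n,\sigma_n)$, where $k_n$ is an index for $p_n$ relative to the oracle $p\oplus P$. Each pair is obtained from the previous one by a partial function recursive in this oracle. Consider the statement that the $n$th pair is defined and that $k_n$ is an index of a path through $S_e$ extending $\sigma_n$. It is arithmetical in the oracle, and Lemma~\ref{lem:flip} gives its induction step. So it holds for all $n$.

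The $\sigma_n$ form a strictly increasing chain in $S_e$. Their union $q=c(p,P)$ is therefore a path through $S_e$. From $q$ alone we can compute
\[
\sigma_0=\vno,\qquad\sigma_{n+1}=q\res(m(e,\sigma_n)+1),\qquad\chi_P(n)=q(m(e,\sigma_n)).
\]
This gives the functional $d$.
\end{proof}

In the next theorem, bi-interpretability has its usual meaning \cite{fv25}. The interpretations are parameter-free, but need not preserve the domain, identity or arithmetic.

\begin{thm}[Isomorphism Theorem]\label{thm:main}
Let $U$ and $V$ be finitely based theories with $U\defs\kf$. The following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $U$ and $V$ are mutually definable;
\item $U$ and $V$ are bi-interpretable;
\item $U$ and $V$ are synonymous.
\end{enumerate}
\end{thm}

\begin{proof}
If (i) holds, both theories define $\kf$. Then (iii) follows from Propositions~\ref{prop:code} and~\ref{prop:sb}. Clearly (iii) implies (ii).

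The step from (ii) to (i) is Visser's argument for extensions of $\pa$ \cite{vis06}. Let $M\vDash U$. Let $N$ be the model of $V$ interpreted in $M$, and $M^*$ the model of $U$ interpreted in $N$. Recursion in $M$ defines an embedding $j$ of the arithmetic of $M$ into that of $N$. Recursion in $N$ defines an embedding $j'$ of the arithmetic of $N$ into that of $M^*$. Compose $j'\circ j$ with the definable isomorphism from $M^*$ to $M$. The result is definable in $M$ and preserves zero and successor, so it is the identity by induction. Since $j'$ is injective, $j$ is onto. Pulling the predicates of $N$ back along $j$ gives a translation that does not depend on $M$. Thus $U\defs V$, and the converse is symmetric.
\end{proof}

One-sided definability has a similar description.

\begin{thm}\label{thm:ext}
Let $V\defs\kf$ be finitely based, and let $U$ be any theory. Then $U\defs V$ iff $U$ is synonymous with an extension of $V$ in the language of $V$. If $U$ is finitely based, the extension can be taken to have one additional axiom.
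\end{thm}

\begin{proof}
The direction from right to left is immediate. For the other, let $f$ define the predicates of $V$ from those of $U$. Extend $V[P]$ by axioms saying that $P$ is the join of a tuple $X$, that $X$ satisfies the axioms of $U$, and that the predicates of $V$ are given by $f(X)$. This extension is synonymous with $U$, and it is finite over $V[P]$ if $U$ is finitely based. By Theorem~\ref{thm:main}, $V[P]$ is synonymous with $V$. Add to $V$ the translations of the new axioms under this synonymy. The same translations then witness that the two extensions are synonymous.
\end{proof}

For $\omega$-models we obtain an analogue of the upward closure of the degrees of completions of $\pa$.

\begin{corollary}
Let $U\defs\kf$ be finitely based. If some $\omega$-model of $U$ is arithmetical in $Z$, then some $\omega$-model of $U$ is arithmetically equivalent to $Z$. In particular this holds for the fixed points of $\K$, and for its consistent fixed points.
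\end{corollary}

\begin{proof}
If $X\in U$ is arithmetical in $Z$, apply the synonymy between $U[P]$ and $U$ to $(X,Z)$.
\end{proof}

\section{Classical Truth in $\kf$}\label{sec:cd}

To apply Theorem~\ref{thm:main} to $\cd$, we must define a fully classical truth predicate in $\kf$. We cannot take the classical closure of the given fixed point, by Tarski's theorem. Instead we iterate Kripke's construction along an ill-founded ordering. Determinateness will come from a cut in the ordering, and truth from the classical closure of a stage above the cut.

The two-sided recursion in Lemma~\ref{lem:dich}, and the extraction of a fixed point from a pseudo-hierarchy, follow Avigad \cite{avi96}. Pseudo-hierarchies go back to Spector, Gandy and Harrison; see \cite[Ch.~V]{sim09}. The additional step is a self-referential choice of the ordering. It lets $\kf$ define the hierarchy and a witness to ill-foundedness together, without set parameters.

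Let $\prec$ be an arithmetical relation that is provably a linear ordering. A set is \emph{unfounded} if it is a non-empty subset of the field of $\prec$ with no $\prec$-least element. Let $\theta(x,a,W)$ be arithmetical. A \emph{$\theta$-hierarchy} is a set $H$ of pairs such that, for every $a$ in the field,
\[
\langle a,x\rangle\in H\lra\theta(x,a,H_{\prec a}),\qquad\text{where }H_{\prec a}=\{\langle b,y\rangle\in H\mid b\prec a\}.
\]

\begin{lemma}\label{lem:dich}
$\kf$ defines sets $H$ and $C$ for which it proves that either $H$ is a $\theta$-hierarchy or $C$ is unfounded.
\end{lemma}

\begin{proof}
Put $\theta$ and $\neg\theta$ in negation normal form. Let $u<^*a$ mean that $u$ is a pair $\langle b,y\rangle$ with $b\prec a$. Replace each literal $u\in W$ by $u<^*a\land u\in H^+$, and each literal $u\notin W$ by $\neg(u<^*a)\lor u\in H^-$. Call the results $\theta^+$ and $\theta^-$. Both are positive in $H^+$ and $H^-$. Lemma~\ref{lem:fp}, applied to the join of the two predicates, gives definable sets with
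\[
\langle a,x\rangle\in H^+\lra\theta^+(x,a),\qquad\langle a,x\rangle\in H^-\lra\theta^-(x,a).
\]
Let $C$ be the set of $a$ in the field at which the sections of $H^+$ and $H^-$ are not complementary. Suppose no $b\prec a$ lies in $C$. Then $\theta^+(x,a)$ is equivalent to $\theta(x,a,H^+_{\prec a})$, and $\theta^-(x,a)$ to its negation, so $a\notin C$. Thus $C$ has no least element. If $C$ is empty, $H^+$ is a $\theta$-hierarchy.
\end{proof}

Let $\Gamma$ be $\K$ or $\KD$. A set is \emph{consistent} if it consists of sentences of the language of $\Gamma$ and contains no sentence together with its negation.

\begin{obse}\label{obs:cons}
Provably, if $X$ is consistent and $X\subseteq\Gamma(X)$, then $\Gamma(X)$ is consistent.
\end{obse}

\begin{proof}
Take a shortest $\vphi$ with $\vphi,\neg\vphi\in\Gamma(X)$. Since $X$ is consistent, $\vphi$ is not atomic, a conjunction or a quantification. If $\vphi$ is $\neg\psi$, then $\psi\in X\subseteq\Gamma(X)$, so $\psi$ is a shorter example.
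\end{proof}

A \emph{truth set for $Z$} is a set $\Theta$ of $\ld$-sentences that satisfies T1 and T4--T6, together with
\[
\T t\in\Theta\lra\val t\in Z,\qquad\D t\in\Theta\lra\val t\in|Z|.
\]

\begin{lemma}\label{lem:cut}
$\kf$ defines sets $Y,Z,\Theta$ for which it proves: $Y\subseteq Z$, the set $Z$ is consistent, $Y=\Gamma(Y)$, and $\Theta$ is a truth set for $Z$.
\end{lemma}

\begin{proof}
A \emph{tower} along a linear ordering $\prec$ is a pair of families $(Y_a)$ and $(\Theta_a)$, indexed by its field, such that:
\begin{enumerate}[label=(\arabic*)]
\item $Y_a=\Gamma(Y_{\prec a})$, where $Y_{\prec a}=\bigcup_{b\prec a}Y_b$;
\item $\Theta_a$ is a truth set for $Y_a$;
\item each $Y_a$ is consistent;
\item a sentence that belongs to some $Y_a$ belongs to a $\prec$-first one.
\end{enumerate}
This is an arithmetical condition. Since $\Gamma$ is monotone, (1) alone implies $Y_b\subseteq Y_a$ for $b\prec a$. Hence it implies $Y_{\prec a}\subseteq Y_a$.

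\smallskip
\noindent\emph{The ordering.} Let $\prec_z$ be the Kleene--Brouwer ordering of $S_z$. Thus $\sigma\prec_z\tau$ if $\sigma$ properly extends $\tau$, or is smaller at the first place where they differ. By Lemma~\ref{lem:pres} there is a primitive recursive $k$ such that the towers along $\prec_z$ correspond, by operators, to the paths through $S_{k(z)}$. By the recursion theorem choose $e$ such that machines $e$ and $k(e)$ provably halt on the same inputs. Then $[S_e]=[S_{k(e)}]$. Write $\prec$ for $\prec_e$.

A tower along $\prec$ thus yields a path through $S_e$, and the initial segments of this path form an unfounded set. Conversely, let an unfounded set be given. Choosing numerically least elements, we obtain a sequence $\sigma_0\succ\sigma_1\succ\cdots$. By induction on $r$, almost all $\sigma_n$ share an initial segment of length $r$. For the induction step, almost all $\sigma_n$ then properly extend that segment, and the values $\sigma_n(r)$ are eventually non-increasing. The union of these segments is a path through $S_e$, and so it yields a tower. Both constructions are operators. Therefore, \emph{if $\kf$ defines an object that is provably either a tower or an unfounded set, it defines both.}

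\smallskip
\noindent\emph{Obtaining one of the two.} Apply Lemma~\ref{lem:dich} to the ordering $\prec$ followed by a copy of $\omega$, with the following recursion. At $a\in S_e$, carry out (1). At the $n$th element of the copy of $\omega$, decide for all $a$ at once which sentences with $n$ connectives and quantifiers belong to $\Theta_a$, using the Tarskian clauses.

If we obtain an unfounded set, its intersection with $S_e$ is unfounded. Otherwise we obtain families satisfying (1) and (2). Suppose (3) fails. If $Y_b$ is consistent for all $b\prec a$, then so is the union $Y_{\prec a}$ of this chain, and so is $Y_a$ by Observation~\ref{obs:cons}. Hence $\{a\mid Y_a\text{ is inconsistent}\}$ is unfounded. If (4) fails, take the numerically least counterexample $\vphi$. Then $\{a\mid\vphi\in Y_a\}$ is unfounded. In the remaining case we have a tower. Definition by cases now gives both a tower and an unfounded set $C$.

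\smallskip
\noindent\emph{The cut.} Put $Y=\bigcap_{a\in C}Y_a$. Let $Z=Y_{a_0}$ and $\Theta=\Theta_{a_0}$, where $a_0$ is the numerically least element of $C$. It remains to show that $Y=\Gamma(Y)$.

Each $a\in C$ has a predecessor in $C$. So $Y\subseteq Y_{\prec a}$, and therefore $\Gamma(Y)\subseteq Y_a$. This gives $\Gamma(Y)\subseteq Y$. Conversely, let $\vphi\in Y$, and let $b$ be the first stage containing $\vphi$. Then $b\preceq a$ for all $a\in C$, so $Y_{\prec b}\subseteq Y$. Hence $\vphi\in\Gamma(Y_{\prec b})\subseteq\Gamma(Y)$.
\end{proof}

\begin{prop}\label{prop:cd}
$\kf$ defines $\kfcon$ and $\cd$.
\end{prop}

\begin{proof}
For $\Gamma=\K$, the set $Y$ of Lemma~\ref{lem:cut} satisfies $\kfcon$. Now let $\Gamma=\KD$, and interpret $\D$ as $|Y|$ and $\T$ as $\Theta$.

By formal induction on the complexity of $\vphi$, we show that $\vphi\in Y$ implies $\vphi\in\Theta$, and that $\neg\vphi\in Y$ implies $\vphi\notin\Theta$. If $\T t\in Y$, then $\val t\in Y\subseteq Z$, so $\T t\in\Theta$. If $\neg\T t\in Y$, then $\neg\val t\in Z$. As $Z$ is consistent, $\val t\notin Z$, and so $\T t\notin\Theta$. If $\D t\in Y$, then $\val t\in|Y|\subseteq|Z|$, so $\D t\in\Theta$. No sentence $\neg\D t$ lies in $Y$. Equations and compound sentences are handled by (K1)--(K3). It follows that
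\begin{equation}\label{eq:det}
\vphi\in Y\lra\vphi\in|Y|\cap\Theta,\qquad\neg\vphi\in Y\lra\vphi\in|Y|\land\neg\vphi\in\Theta.
\end{equation}
We check the axioms. T1 and T4--T6 hold because $\Theta$ is a truth set.

\smallskip
\noindent T2: If $\val t\in|Y|$, then $\val t\in|Z|$, so $\D t\in\Theta$.

\smallskip
\noindent T3: Let $\val t\in|Y|$. Since $Z$ is a consistent extension of $Y$, we have $\val t\in Z$ iff $\val t\in Y$. So $\T t\in\Theta$ iff $\val t\in Y$. By \eqref{eq:det}, this holds iff $\val t\in\Theta$.

\smallskip
\noindent D1--D4: These follow from $Y=\KD(Y)$, by (K1), (K4), (K6) and the clause for double negation, respectively.

\smallskip
\noindent D5: By (K2), $\vphi\land\psi\in|Y|$ iff both conjuncts are in $Y$ or the negation of one of them is. By \eqref{eq:det}, the right-hand side of D5 says that both conjuncts are in $|Y|$ or the negation of one of them is in $Y$. These conditions are equivalent. D6 follows from (K3) in the same way.

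\smallskip
\noindent R1, R2: The atomic clauses for $\Theta$ and $Y$ depend only on the values of terms. So both axioms follow by formal induction on $\vphi$. For R2 one treats membership of $\vphi$ and of $\neg\vphi$ in $Y$ simultaneously.
\end{proof}

\begin{thm}\label{thm:class}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\cd$, $\kf$, $\kfcon$ and $\kfcom$ are pairwise synonymous.
\item $\cdplus$, $\ckfcs$, $\ckfcp$ and $\ctkfc$ are pairwise synonymous.
\item Each theory in \textup{(ii)} is synonymous with a one-axiom extension of each theory in \textup{(i)}, but with none of the theories in \textup{(i)} themselves.
\end{enumerate}
\end{thm}

\begin{proof}
Each theory in (i) defines $\kf$, by Lemma~\ref{lem:fp} or by inclusion. Conversely, $\kf$ defines $\cd$ and $\kfcon$ by Proposition~\ref{prop:cd}. In turn $\kfcon$ defines $\kfcom$, by taking the sentences whose negations are not true \cite{can89}. The theories in (ii) are mutually definable by Lemma~\ref{lem:cn}, and one of them contains $\kf$. So (i) and (ii) follow from Theorem~\ref{thm:main}.

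The first part of (iii) follows from Theorem~\ref{thm:ext}. For the second, $\ctkfc$ proves the consistency of $\kf$, so $\kf$ does not define it.
\end{proof}

\begin{remark}
Some of these theories leave $\T$ largely unconstrained on non-sentences, where a set could be stored trivially. The results do not depend on this. The definitions in Proposition~\ref{prop:cd} produce sets of sentences. So (i) remains true if we add the axiom that only sentences are true or determinate.

The synonymy of $\cdplus$ and $\ckfcs$ also survives this addition, because $\ctkfc$ defines the strengthened theories. For $\ckfcs$, restrict $\mathbf T$ to sentences in the interpretation of \cite[\S4]{cn}. For $\cdplus$, take $Y$ from Lemma~\ref{lem:cut} with $\Gamma=\KD$. Substitute the $\lt$-definitions of $Y$ and $|Y|$ for $\T$ and $\D$ in codes of sentences, and apply $\mathbf T$. This gives a truth set for $Y$. The proof of Proposition~\ref{prop:cd} with $Z=Y$ then yields $\cd$ and the converse of T2.
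\end{remark}

\section{Typed and Schematic Theories}\label{sec:limits}

Neither hypothesis of Theorem~\ref{thm:main} can be omitted. First, typed truth does not suffice, however far it is iterated through the recursive ordinals.

\begin{prop}\label{prop:typed}
Let $U$ be a finitely based theory with a hyperarithmetical $\omega$-model. There are finitely based theories that define $U$ and each other, but are not synonymous.
\end{prop}

\begin{proof}
The model is computed, with some index $n$, from the Turing jump hierarchy along some recursive well-ordering. Let $V$ say that $H$ is a jump hierarchy along that ordering, and that index $n$ computes from $H$ a tuple satisfying $U$. Then $V\defs U$, and $V$ and $V[P]$ define each other. But $V$ has exactly one $\omega$-model, while $V[P]$ has continuum many. A synonymy would give a bijection between them.
\end{proof}

Second, finite basedness is itself an invariant. So it is exactly what has to be added to mutual definability.

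\begin{prop}\label{prop:fin}
Let $U\defs\kf$ be finitely based. A theory $V$ is synonymous with $U$ iff it is finitely based and mutually definable with $U$.
\end{prop}

\begin{proof}
One direction is Theorem~\ref{thm:main}. For the other, let $f$ send $V$-models to $U$-models, with inverse $g$. Over $\pa$ with full induction, $V$ is axiomatized by the single sentence $f(Y)\in U\land g(f(Y))=Y$.
\end{proof}

A familiar example is $\putb$, whose axioms are the uniform Tarski biconditionals for $\T$-positive formulae. It is mutually definable with $\kf$ \cite{hal09}, but it is not finitely based. Indeed, finitely many of its biconditionals hold in the least fixed point of the positive operator that they describe. That fixed point contains only sentences of bounded logical complexity, so it omits some true arithmetical sentence. Hence $\putb$ is not synonymous with $\kf$. By Theorem~\ref{thm:ext}, it is synonymous with an extension of $\kf$.

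\section{Assessment}

The move from mutual truth-definability to stricter criteria was meant to separate conceptions of truth that definability runs together. For typed theories, and for theories given by schemata, the stricter criteria do separate more. For finitely based theories from $\kf$ upwards, they separate nothing more. Every proof of mutual definability in this range, past or future, is a proof of synonymy. This applies equally to any intermediate criterion.

The features at issue in the debate on classical truth are therefore not invariants of synonymy. By Theorem~\ref{thm:class}(i), a theory whose truth predicate commutes with negation can be a definitional variant of one whose truth predicate has gaps, and of one whose truth predicate has gluts. By Theorem~\ref{thm:class}(ii), a theory with primitive determinateness can be a definitional variant of one with defined determinateness. Nicolai \cite{nic22} raised the corresponding puzzle for gaps and gluts, and Theorem~\ref{thm:ext} shows how general it is. Every theory that defines $\kf$ can be rewritten without loss as an extension of $\cd$, and also as an extension of $\kfcon$ or of $\kfcom$. What does survive is the difference between $\cd$ and $\cdplus$: the converse of T2 corresponds exactly to adding a Tarskian truth predicate to $\kfcon$.

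These results do not conflict with the unprovability results of \cite[\S3]{cn}. The theory $\cdplus$ still does not prove that a sentence is determinate iff it is truly true or truly false. Our synonymy uses other definitions, and they do not act inside quotation marks. Nor does it erase the semantic contrast drawn there. In an $\omega$-model of $\ckfcs$ the determinate truths fix the truth value of every sentence, and in an $\omega$-model of $\cdplus$ they need not. What the theorems show is that such contrasts concern which definable predicate is called `true'. A criterion of equivalence that is sensitive to them must constrain the translations by more than the preservation of arithmetic.

\section{Extensions and open questions}

We end with three questions that our methods leave open.

\begin{enumerate}[label=(\arabic*)]
\item Proposition~\ref{prop:typed} leaves room between the typed theories and $\kf$. Let $U$ be finitely based, and suppose that mutual definability implies synonymy for all finitely based theories that define $U$. Must $U$ define $\kf$?
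\item Proposition~\ref{prop:code} uses induction for formulae that contain the truth predicate. Does Theorem~\ref{thm:main} have an analogue for theories with induction restricted to $\lnat$?
\item One may require a translation to act inside quotation marks as well, as the replacement of $\D$ by its definition does in \cite{cn}. Which of the synonymies in Theorem~\ref{thm:class} can be witnessed by translations of that kind?
\end{enumerate}

\end{document}
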